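\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\TPp}{\operatorname{TP}^{\mathrm{poly}}_{/\Z}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Prism}{\mathbf\Delta}
\newcommand{\bPrism}{\overline{\mathbf\Delta}}
\newcommand{\cT}{\mathcal T}
\newcommand{\bT}{\overline{\mathcal T}}
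\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\overline R}

\begin{document}

\title{Criteria for motivic completeness and Segal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao proved that the motivic filtration on de-completed topological periodic cyclic homology is complete when the cotangent complex is weakly finitely generated, and that $F$-smooth rings with this property satisfy Segal conjecture. We give necessary and sufficient conditions for both conclusions.

For $p$-quasisyntomic rings and for Noetherian rings, the filtration is complete exactly when the shifted exterior powers of the cotangent complex are uniformly bounded below modulo $p$. This criterion fails for general rings. An $F$-smooth ring $R$ satisfies Segal conjecture exactly when $\Omega^n_{R/p}=0$ for some $n$, and we then locate the top homotopy group of the fiber of the cyclotomic Frobenius.
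\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. De-completed topological periodic cyclic homology $\TPp$, due to Devalapurkar--Hahn--Raksit--Yuan and developed in \cite{Mao24,Mao25}, is the homotopical counterpart of prismatic cohomology without Nygaard completion. Its motivic filtration is exhaustive, but it has no formal reason to be complete, and \cite[\S1]{Mao25} asks for which rings it is. We answer this for $p$-quasisyntomic rings and for Noetherian rings.

Let $R$ be an animated ring. We write $\bR:=R\otimes^{\mathbb L}_\Z\Fp$ and $R_0:=\pi_0(\bR)$, and we always assume $R_0\neq0$. We put $H^s:=\pi_{-s}$ and $G^n:=(\bigwedge^n_{\bR}L_{\bR/\Fp})[-n]$. There are three natural ways to measure the size of the cotangent complex:
\begin{align*}
r(R)&:=\sup\{\dim_{\kappa(\mathfrak p)}\Omega^1_{R_0}\otimes\kappa(\mathfrak p)\mid\mathfrak p\in\operatorname{Spec}R_0\},\\
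d(R)&:=\sup\{n\mid\Omega^n_{R_0}\neq0\},\\
h(R)&:=\sup\{s\mid H^s(G^n)\neq0\text{ for some }n\}.
\end{align*}
The first two are underived. Since $H^n(G^n)=\Omega^n_{R_0}$, we have $r(R)\le d(R)\le h(R)$.

Mao's completeness theorem \cite[Thm~1.1]{Mao25} assumes that $L_{R/\Z}$ is $p$-completely weakly finitely generated. It is proved in \cite[\S3]{Mao25} by showing that this assumption implies $h(R)<\infty$, and that $h(R)<\infty$ implies both completeness and boundedness of Hodge--Tate cohomology. Our first result gives converses to the last two implications. Recall that $R$ is \emph{$p$-quasi-lci} if $L_{\bR/\Fp}$ has Tor-amplitude in $[0,1]$. This holds for all $p$-quasisyntomic rings.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $R$ be an animated ring such that either $R$ is $p$-quasi-lci or $R_0$ is Noetherian. The following are equivalent.
\begin{enumerate}
\item The motivic filtration on $\TPp(R)$ is complete.
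\item For every $n\in\Z$, the Hodge--Tate cohomology $\bPrism_R\{n\}/p$ is $t$-bounded below.
\item $h(R)<\infty$.
\end{enumerate}
When $R_0$ is Noetherian, they are also equivalent to $r(R)<\infty$, that is, to the boundedness of $\operatorname{edim}(R_0)_{\mathfrak p}+\log_p[\kappa(\mathfrak p):\kappa(\mathfrak p)^p]$ on $\operatorname{Spec}R_0$.
\end{theorem}

We say that $R$ satisfies \emph{Segal conjecture} if the fiber of $\varphi\colon\THH(R)^\wedge_p\to\THH(R)^{tC_p}$ is $t$-bounded above modulo $p$. For $F$-smooth rings, this is proved in \cite[Thm~1.2 \& \S3]{Mao25} under weak finite generation, again through $h(R)<\infty$, and without a bound. Bounds were known for smooth algebras over perfectoid rings and for regular rings which are $F$-finite modulo $p$, see \cite[Cor~5.3 \& Prop~5.10]{Mat21} and \cite[Cor~4.20]{BM}. We find the exact hypothesis, which involves only K\"ahler differentials, and the exact bound.

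\begin{theorem}[Theorem~\ref{thm:Segal}]\label{thm:B}
Let $R$ be an $F$-smooth $p$-quasisyntomic ring. Then $R$ satisfies Segal conjecture if and only if the motivic filtration on $\TPp(R)$ is complete, if and only if $d(R)<\infty$.

In this case, let $e$ be the largest $s$ such that $H^s(\bPrism_R\{n\}/p)\ne0$ for some $n$. Then $e\in\{d(R),d(R)+1\}$, and the highest non-zero homotopy group of $\fib(\varphi)$ lies in degree exactly $e-3$.
\end{theorem}

The difficulty in the converses is that classes of large cohomological degree might cancel in the motivic spectral sequence, or die under de-completion. For quasi-lci rings we rule out both through the following statement.

\begin{theorem}[Theorem~\ref{thm:degen}]
Let $A$ be an animated $\Fp$-algebra such that $L_{A/\Fp}$ has Tor-amplitude in $[0,1]$. Then the motivic spectral sequence for $\THH(A)$ degenerates, and the B\"okstedt class acts injectively both on $\THH_*(A)$ and on its associated graded.
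\end{theorem}

The Hochschild analogue for complete intersections of finite type is known \cite[Thm~3.0]{Cor}. Our proof uses the comultiplication on $\THH$ after a flat cover. This is similar in spirit to splitting the de Rham gerbe after a pullback, as in \cite{Pet}.

One would like Theorem~\ref{thm:A} to hold for every ring. It does not.

\begin{theorem}[Proposition~\ref{prop:rank}, Examples~\ref{ex:incomplete} and~\ref{ex:complete}]
For every animated ring $R$, completeness of the motivic filtration on $\TPp(R)$ implies $r(R)<\infty$. However:
\begin{enumerate}
\item there is a quasisyntomic $\Fp$-algebra with $\Omega^2=0$ for which the filtration is not complete;
\item there is an $\Fp$-algebra with $\Omega^n\neq0$ for all $n$, hence with $h=\infty$, for which it is complete.
\end{enumerate}
\end{theorem}

We do not know whether conditions (1) and (2) of Theorem~\ref{thm:A} are equivalent for arbitrary rings.

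\section{Motivic filtration modulo $p$}

In this section, we reduce completeness to a statement about a localization of $\THH$ modulo $p$ (Lemma~\ref{lem:reduce}). We then equip filtered $\THH$ with a Sen operator and a coaction.

\begin{notation}
Filtrations are decreasing and indexed by $\Z$. Tensor products are derived unless stated otherwise. For a filtered spectrum $M$, we write $\pi_{j,n}M:=\pi_j\Fil^nM$, with transition maps $\tau\colon\pi_{j,n+1}M\to\pi_{j,n}M$, and $\pi_jM$ for the homotopy of the underlying spectrum. We set $\Fil^m(M(n)):=\Fil^{m-n}M$, and we place unfiltered objects in weight $0$.

Let $\cT(R):=\Fil_M\THH(R)^\wedge_p$ and $\bT(R):=\cT(R)\otimes_\Z\Fp$. For an animated $\Fp$-algebra $A$, let $\cH(A)$ be $\HH(A/\Fp)$ with its HKR filtration. Thus $\gr^n\cH(\bR)=G^n[2n]$.
\end{notation}

\begin{remark}\label{rem:facts}
We use the following facts from \cite{BMS}, \cite[\S6.2]{BL}, \cite{AR24} and \cite[\S\S2, 5, 6]{Mao25}.
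\begin{enumerate}
\item The spectra $\Fil^n\cT(R)$ and $\Fil^n\cH(A)$ are $\max(n,0)$-connective. Modulo $p$, both functors preserve sifted colimits. They satisfy quasisyntomic descent, and on quasiregular semiperfectoid rings they are double-speed Whitehead filtrations of even spectra.
\item For a perfect field $k$, we have $\pi_{*,*}\cT(k)=k[\tau,\mu]$ with $|\mu|=(2,1)$. Moreover, $\pi_{*,*}\bT(\Z)=\Fp[\tau,\mu_1]\otimes\Lambda(\lambda_1)$ with $|\mu_1|=(2p,p)$ and $|\lambda_1|=(2p-1,p)$. We normalize $\mu_1$ so that it maps to $\mu^p$ in $\cT(\Fp)$.
\item We have $\bT(R)\otimes_{\bT(\Z)}\Fp\simeq\cH(\bR)$ and $\cT(A)/\mu\simeq\cH(A)$.
\item Let $B:=\Fil_M\THH(\Z)^{tC_p}$ and $\cN:=\cT(R)\otimes_{\cT(\Z)}B$, a synthetic spectrum with $\mathbb T_{\mathrm{ev}}$-action. The motivic filtration on $\TPp(R)$ is by definition the $(p,v_1)$-completion of $\cN^{h\mathbb T_{\mathrm{ev}}}$. Non-equivariantly, $\cN/p$ is
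\[\cY(R):=\bT(R)[\mu_1^{-1}],\]
and $\gr^n\cY(R)\simeq(\bPrism_R\{n\}/p)[2n]$ by \cite[Prop~2.6]{BM}.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:conn}
Let $A$ be an animated $\Fp$-algebra and $c\ge0$. If every $(\bigwedge^nL_{A/\Fp})[-n]$ is $(-c)$-connective, then $\Fil^n\cH(A)$ and $\Fil^n\cT(A)$ are $(2n-c)$-connective.
\end{lemma}

\begin{proof}
For $\cH(A)$, this holds on graded pieces, and the filtration is finite in each degree. For $\cT(A)$, it is clear for $n\le0$. We then induct using the cofiber sequence $\Fil^{n-1}\cT(A)[2]\to\Fil^n\cT(A)\to\Fil^n\cH(A)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
The motivic filtration on $\TPp(R)$ is complete if and only if $\cY(R)$ is complete.
\end{lemma}

\begin{proof}
Write $(-)^h$ for $(-)^{h\mathbb T_{\mathrm{ev}}}$. By the cobar construction, $M^h$ is a limit of finite sums of shifts and twists of $M$. Thus $(-)^h$ preserves both completeness of filtrations and $(p,v_1)$-completeness. Now $\cN/p$ is $(p,v_1)$-complete, as $p$ and $v_1$ vanish in $\bT(\Z)$. Hence $\Fil_M\TPp(R)/p\simeq(\cN/p)^h$. Completeness of a $p$-complete filtered spectrum can be tested modulo $p$, so the ``if'' part follows.

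For the converse, let $\mathcal I$ be the fiber of the map from $B$ to its coinduction. This is an equivariant $B$-module whose underlying module is $B(-1)[-2]$, and there is a fiber sequence
\[(\cN\otimes_B\mathcal I/p)^h\longrightarrow(\cN/p)^h\longrightarrow\cN/p.\]
It is therefore enough to identify $\mathcal I/p$ equivariantly with a shift and twist of $B/p$.

The filtered spectrum $\mathcal I^h/p$ is the fiber of $\Fil_M\operatorname{TP}(\Z)/p\to B/p$. It is complete, and its $n$-th graded piece is the $2n$-fold shift of the prismatic cohomology of $\Z_p$ with coefficients in $I\{n\}/p$, where $I$ is the Hodge--Tate ideal. This cohomology lives in degrees $0$ and $1$, so $\pi_{2n,n}(\mathcal I^h/p)=H^0(I\{n\}/p)$. By \cite[Rem~2.10]{BM}, the invertible module $I\{p-1\}/p$ has a global generator, namely $v_1$. It is killed by $p$, so it yields an equivariant $B$-linear map
\[(B/p)(p-1)[2p-2]\longrightarrow\mathcal I/p.\]
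The underlying map $(B/p)(p)[2p]\to B/p$ sends $1$ to the reduction of this generator modulo $I$, which is a non-zero multiple of $\mu_1$. As $\pi_{2p+1,p}(B/p)=0$, a $B$-linear map is determined by the image of $1$. So our map is multiplication by $\mu_1$ up to a scalar, and is an equivalence.
\end{proof}

The next two constructions are filtered by the method of \cite{BMS}. On $p$-torsion-free quasiregular semiperfectoid rings all spectra involved are even, and we apply the double-speed Whitehead filtration. We then descend to polynomial rings and left Kan extend to animated rings. We call this procedure \emph{unfolding}.

\begin{construction}[Sen operator, cf.~\cite{KN,Dev}]\label{cons:Sen}
The ring $C:=\HH(\Z[z]/\Z)\otimes_{\Z[z]}\Z$, where $z\mapsto0$, has homotopy $\Lambda_\Z(dz)$. So there is a fiber sequence $C\to\Z\to\Z[2]$ of $C$-modules. Since $\Z[z]=\Z\otimes\mathbb S[z]$, we have $\THH(\Z[z])\simeq\THH(\Z)\otimes_\Z\HH(\Z[z]/\Z)$. Thus $z\mapsto p$ induces a ring map $C\to\THH(R)\otimes_\Z\Fp$. Base change along it gives a fiber sequence
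\[\THH(R)\otimes_\Z\Fp\longrightarrow\THH(\bR)\longrightarrow\THH(\bR)[2].\]
When the terms are even, it is short exact on homotopy groups. Hence it unfolds to a fiber sequence of $\bT(R)$-modules
\begin{equation}\label{eq:Sen0}
\bT(R)\longrightarrow\cT(\bR)\xrightarrow{\ \nabla\ }\cT(\bR)(1)[2].
\end{equation}
Put $\cZ(A):=\cT(A)[\mu^{-1}]$. Inverting $\mu_1$ gives a fiber sequence
\begin{equation}\label{eq:Sen}
\cY(R)\longrightarrow\cZ(\bR)\xrightarrow{\ \nabla\ }\cZ(\bR)(1)[2].
\end{equation}
The operator $\nabla$ commutes with $\mu^p$, and it lowers degrees on the connective object $\cT(\bR)$. Therefore it is \emph{locally nilpotent} on $\pi_{*,*}\cZ(\bR)$ and on $\pi_*\gr^*\cZ(\bR)$. It takes bidegree $(j,n)$ to $(j-2,n-1)$, so it preserves $2n-j$.
\end{construction}

\begin{construction}[Coaction, cf.~\cite{AR05}]\label{cons:coact}
For a map $k\to R$ of animated rings, the pinch map $S^1\to S^1\vee S^1$ induces a natural map of $R$-algebras
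\[\psi\colon\THH(R)\longrightarrow\THH(R)\otimes_R\THH(R)\longrightarrow\THH(R)\otimes_R\HH(R/k).\]
It is counital: augmenting the second factor to $R$ gives the identity, and augmenting the first gives the canonical map to $\HH(R/k)$. By naturality along $k\to R$, it is $\THH(k)$-linear for the action on the first factor.

For $k=\Z$, its reduction modulo $p$ unfolds to a map
\[\psi\colon\bT(R)\longrightarrow\bT(R)\otimes_{\bR}\cH(\bR)\]
with the same properties. Let us check that unfolding applies to the target. It preserves sifted colimits. On $p$-torsion-free quasiregular semiperfectoid rings, its $n$-th graded piece is a flat module in degree $2n$. In general, its graded pieces are finite extensions of shifts of $\bigwedge^iL_{\bR/\Fp}\otimes_{\bR}\bigwedge^jL_{\bR/\Fp}$. These satisfy flat descent by the proof of \cite[Thm~3.1]{BMS}, with the transitivity filtration taken on both factors.
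\end{construction}

\section{Degeneration for quasi-lci algebras}

Throughout this section, $A$ is an animated $\Fp$-algebra such that $L:=L_{A/\Fp}$ has Tor-amplitude in $[0,1]$. We treat the HKR filtration first, and then the B\"okstedt class (Theorem~\ref{thm:degen}).

\begin{construction}\label{cons:pres}
Choose a polynomial $\Fp$-algebra $P$ with a map $P\to A$ which is surjective on $\pi_0$. The transitivity sequence reads $N\to V\to L$, where $V:=\Omega^1_P\otimes_PA$ is free. The module $N:=L_{A/P}[-1]$ is connective and of Tor-amplitude $\le0$, so it is flat. By Lazard's theorem \cite[Thm~7.2.2.15]{HA}, $N$ is a filtered colimit of finite free modules $N_\alpha$. Thus $L=\colim L_\alpha$ with $L_\alpha:=\cofib(N_\alpha\to V)$.

We also put $S:=A\otimes_PP_{\mathrm{perf}}$. It is faithfully flat over $A$, and $L_{S/\Fp}=N\otimes_AS[1]$.
\end{construction}

\begin{lemma}\label{lem:HKR}
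The map $\tau$ is injective on $\pi_{*,*}\cH(A)$.
\end{lemma}

\begin{proof}
The module $L_\alpha[1]$ has cells in degrees $1$ and $2$, while $\Fil^2\cH(A)[1]$ is $3$-connective. So $L_\alpha[1]\to L[1]=\gr^1\cH(A)$ lifts to $\Fil^1\cH(A)$.

By \cite[\S\S5.3, 6.2]{Rak}, $\cH(A)$ is a filtered derived commutative $A$-algebra with associated graded $\operatorname{LSym}_A(L[1](1))$. Hence the lift extends to a filtered map $\operatorname{LSym}_A(L_\alpha[1](1))\to\cH(A)$. In particular, $(\bigwedge^nL_\alpha)[n]\to\gr^n\cH(A)$ lifts to $\Fil^n\cH(A)$. Every homotopy class of $\gr^n\cH(A)$ comes from some $\alpha$. Therefore $\pi_*\Fil^n\cH(A)\to\pi_*\gr^n\cH(A)$ is surjective for all $n$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:S}
For every connective $A$-module $M$, the class $\mu$ acts injectively on $\pi_*(\THH(S)\otimes_AM)$.
\end{lemma}

\begin{proof}
By d\'ecalage \cite[I.4.3.2]{Ill}, $\gr^n\cH(S)=\Gamma^n_S(N\otimes_AS)[2n]$ is a shift of a flat $A$-module. Hence
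\[\pi_{*+2n}(\gr^n\cH(S)\otimes_AM)=\pi_{2n}\gr^n\cH(S)\otimes_{\pi_0A}\pi_*M.\]
Lemma~\ref{lem:conn} with $c=0$ shows that $\pi_{2n,n}\cT(S)\to\pi_{2n}\gr^n\cH(S)$ is surjective. So $\Fil^n\cT(S)\otimes_AM\to\gr^n\cH(S)\otimes_AM$ is surjective on homotopy groups. The filtration on $\cH(S)\otimes_AM$ is finite in each degree. By descending induction on $n$, the map $\Fil^n\cT(S)\otimes_AM\to\Fil^n\cH(S)\otimes_AM$ is surjective on homotopy groups too. For $n=0$ this map is the reduction modulo $\mu$.
\end{proof}

\begin{theorem}\label{thm:degen}
Both $\mu$ and $\tau$ are injective on $\pi_{*,*}\cT(A)$. Moreover, $\mu$ is injective on $\pi_*\gr^*\cT(A)$, with cokernel $\pi_*\gr^*\cH(A)$.
\end{theorem}

\begin{proof}
Let $y\in\pi_{j,n}\cT(A)$ be killed by a power of $\mu$. Construction~\ref{cons:coact} with $k=\Fp$ gives a $\mu$-linear map
\[\THH(A)\longrightarrow\THH(S)\otimes_A\HH(A/\Fp).\]
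By Lemma~\ref{lem:S}, it kills the image of $y$. Augmenting $\THH(S)\to S$, we see that $y$ vanishes in $\pi_j(S\otimes_A\HH(A/\Fp))$. It then vanishes in $\HH_j(A/\Fp)$ by faithful flatness, and in $\pi_{j,n}\cH(A)$ by Lemma~\ref{lem:HKR}. So $y=\mu y'$, where $y'$ is again killed by a power of $\mu$. By induction on $j$, we get $y=0$.

It follows that $(\pi_{*,*}\cT(A))/\mu=\pi_{*,*}\cH(A)$, on which $\tau$ is injective. If $\tau y=0$, then $y=\mu y'$ with $\tau y'=0$, and again $y=0$ by induction. Thus $\pi_*\gr^*\cT(A)=(\pi_{*,*}\cT(A))/\tau$. Finally, if $\mu x=\tau y$, then $y=\mu y'$ and hence $x=\tau y'$.
\end{proof}

\begin{corollary}\label{cor:strict}
The groups $Z_j^n:=\pi_{j,n}\cZ(A)$ are subgroups of $Z_j:=\pi_j\cZ(A)$. Moreover:
\begin{enumerate}
\item $\pi_j\gr^n\cH(A)$ is a subquotient of $Z^n_j/Z_j^{n+1}=\pi_j\gr^n\cZ(A)$;
\item the subgroups $C_k:=\mu^{-k}\THH_{j+2k}(A)$ exhaust $Z_j$, and $C_k\cap Z_j^n=0$ for $n>j+k$.
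\end{enumerate}
\end{corollary}

\begin{proof}
Everything but the last assertion follows by inverting $\mu$ in Theorem~\ref{thm:degen}. Suppose that $\mu^{-k}x\in Z^n_j$ with $x\in\THH_{j+2k}(A)$. Then $\mu^mx$ has filtration $\geq n+k+m$ for some $m$. As $\mu$ is injective on the associated graded, $x$ has filtration $\ge n+k$. But $\Fil^{n+k}\cT(A)$ is $(n+k)$-connective, and $n+k>j+2k$.
\end{proof}

\section{Criterion for completeness}

The goal of this section is Theorem~\ref{thm:A}. In the quasi-lci case, we combine Corollary~\ref{cor:strict} with a Baire category argument (Proposition~\ref{prop:qlci}). For general rings, we detect differential forms at points (Proposition~\ref{prop:rank}), and this suffices in the Noetherian case. We consider three conditions on an animated ring $R$.
\begin{itemize}
\item[(C)] The filtered spectrum $\cY(R)$ is complete.
\item[(HT)] Every $\bPrism_R\{n\}/p$ is $t$-bounded below.
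\item[(S)] The ring $R$ satisfies Segal conjecture.
\end{itemize}

\begin{remark}\label{rem:three}
By the Milnor sequence, (C) implies $\lim^1_n\pi_{j,n}\cY(R)=0$ for all $j$. By $\mu_1$-periodicity, the bound in (HT) is automatically uniform in $n$. Since $\mu_1$ is invertible on $\THH(R)^{tC_p}/p$, condition (S) implies that $\mu_1$ is bijective on $\pi_*\bT(R)$ in large degrees. In that case, for each $j$ we have $\pi_j\cY(R)=\mu_1^{-i}\pi_{j+2pi}\bT(R)$ for some $i$.
\end{remark}

\begin{lemma}\label{lem:Baire}
Let $K$ be an abelian group with a decreasing sequence of subgroups $K^n$ such that $\lim^1K^n=0$. Suppose that $K$ is a countable union of subgroups, each of which meets some $K^n$ trivially. Then $K^n=0$ for $n\gg0$.
\end{lemma}

\begin{proof}
We have $\bigcap K^n=0$, so $K=\lim K/K^n$ is a complete metrizable group. The given subgroups are discrete, hence closed. By Baire's theorem one of them is open. Thus $K$ is discrete.
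\end{proof}

\begin{proposition}\label{prop:qlci}
If $R$ is $p$-quasi-lci, then each of \textup{(C)}, \textup{(HT)} and \textup{(S)} implies $h(R)<\infty$.
\end{proposition}

\begin{proof}
We apply Corollary~\ref{cor:strict} to $A=\bR$. Since $\pi_j\gr^n\cH(\bR)=H^{2n-j}(G^n)$, it is enough to find $c$ such that $\pi_j\gr^n\cZ(\bR)=0$ whenever $2n-j>c$.

Under (HT), there is $c$ with $\pi_j\gr^n\cY(R)=0$ for $2n-j>c$. By \eqref{eq:Sen}, the locally nilpotent operator $\nabla$ is injective on $\bigoplus_{2n-j>c}\pi_j\gr^n\cZ(\bR)$. So this group is zero.

For the other two conditions, put $K_j:=\ker(\nabla|Z_j)$ and $K_j^n:=K_j\cap Z_j^n$. By \eqref{eq:Sen}, these are the images of $\pi_j\cY(R)$ and $\pi_{j,n}\cY(R)$. We claim that for each $j$, we have $K_j^n=0$ for $n\gg0$. Under (S), the group $K_j$ lies in a single $C_k$, and we apply Corollary~\ref{cor:strict}(2). Under (C), we have $\lim^1_nK_j^n=0$ because $\lim^1$ is right exact. We then apply Lemma~\ref{lem:Baire} to the subgroups $K_j\cap C_k$.

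Multiplication by $\mu^p$ identifies $K_j^n$ with $K_{j+2p}^{n+p}$. So the claim for $0\le j<2p$ gives a single $c$ such that $K_j^n=0$ whenever $2n-j>c$. Then $\nabla$ is injective and locally nilpotent on $\bigoplus_{2n-j>c}Z_j^n$. This group is therefore zero, and so are its quotients $\pi_j\gr^n\cZ(\bR)$.
\end{proof}

\begin{proposition}\label{prop:rank}
For every animated ring $R$, each of \textup{(C)}, \textup{(HT)} and \textup{(S)} implies $r(R)<\infty$.
\end{proposition}

\begin{proof}
Suppose that $r(R)=\infty$. Fix $i\geq1$ and put $n:=2pi$. There are a map from $R_0$ to a perfect field $k$, elements $x_1,\dots,x_n\in R_0$, and derivations $D_1,\dots,D_n\colon R_0\to k$ with $D_a(x_b)=\delta_{ab}$. The Hochschild cocycle $D_1\cup\dots\cup D_n$ defines a $k$-linear map
\[k\otimes_{\bR}\HH(\bR/\Fp)\longrightarrow k\otimes_{R_0}\HH(R_0/\Fp)\longrightarrow k[n],\]
which sends $dx_1\cdots dx_n$ to $\pm1$. As $\Fil^{n+1}\cH(\bR)$ is $(n+1)$-connective, it refines to a filtered map $k\otimes_{\bR}\cH(\bR)\to k(n)[n]$. Composing with the coaction, we obtain a $\bT(\Z)$-linear map
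\[\chi_i\colon\bT(R)\xrightarrow{\ \psi\ }\bT(R)\otimes_{\bR}\cH(\bR)\longrightarrow\cT(k)\otimes_{\bR}\cH(\bR)\longrightarrow\cT(k)(n)[n].\]
By \eqref{eq:Sen0} and connectivity, $dx_1\cdots dx_n\in\pi_{n,n}\cH(\bR)$ lifts to a class $\omega_i\in\pi_{n,n}\bT(R)$. Counitality gives $\chi_i(\omega_i)=\pm1$.

Now invert $\mu_1$. The map $\gr^n\chi_i$ shows that $\omega_i$ is non-zero in $\pi_n\gr^n\cY(R)=H^n(\bPrism_R\{n\}/p)$. Since $i$ is arbitrary, (HT) fails.

Let $P^m\subseteq\pi_0\cY(R)$ be the image of $\pi_{0,m}\cY(R)$. Put $y_i:=\mu_1^{-i}\omega_i\in P^{pi}$, so that $\chi_i(y_i)\neq0$. From $\pi_{*,*}\cT(k)=k[\tau,\mu]$, we read off
\begin{equation}\label{eq:chi}
\chi_i(P^{pi+1})=0,\qquad\chi_i\bigl(\mu_1^{-l}\pi_{2pl}\bT(R)\bigr)=0\quad\text{for }l<i.
\end{equation}
The second identity and Remark~\ref{rem:three} show that (S) fails.

Finally, choose $\epsilon_i\in\{0,1\}$ recursively so that the partial sums $s_i:=\sum_{l\le i}\epsilon_ly_l$ satisfy $\chi_i(s_i)\neq0$. If (C) held, then $\lim^1P^m=0$, so there would be $y\in\pi_0\cY(R)$ with $y-s_i\in P^{pi+1}$ for all $i$. Then $\chi_i(y)\neq0$ for all $i$. This contradicts \eqref{eq:chi}, since $y$ lies in $\mu_1^{-l}\pi_{2pl}\bT(R)$ for some $l$.
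\end{proof}

\begin{lemma}\label{lem:Noeth}
If $R_0$ is Noetherian, then
\[r(R)=\sup_{\mathfrak p}\bigl(\operatorname{edim}(R_0)_{\mathfrak p}+\log_p[\kappa(\mathfrak p):\kappa(\mathfrak p)^p]\bigr)\qquad\text{and}\qquad h(R)\le2r(R).\]
\end{lemma}

\begin{proof}
The residue fields are formally smooth over $\Fp$, so their conormal sequences are short exact. This gives the formula. Suppose that $r:=r(R)$ is finite. Then $\dim R_0\le r$.

Over $\kappa(\mathfrak p)$, the cotangent complex is the sum of a vector space of dimension $\le r$ and a $1$-connective complex. By d\'ecalage, $G^n\otimes\kappa(\mathfrak p)$ is $(-r)$-connective. We claim that $G^n\otimes R_0/\mathfrak p$ is $(-r-\dim R_0/\mathfrak p)$-connective. Indeed, the cokernel of $R_0/\mathfrak p\to\kappa(\mathfrak p)$ is a filtered union of finite extensions of modules $R_0/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$, so the claim follows by induction on $\dim R_0/\mathfrak p$.

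Since $R_0$ is a finite extension of modules $R_0/\mathfrak p$, the complex $G^n\otimes_{\bR}R_0$ is $(-2r)$-connective. So is $G^n$, being $t$-bounded below.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $R$ is $p$-quasi-lci or that $R_0$ is Noetherian. Then the conditions of Theorem~\ref{thm:A} are equivalent, and Segal conjecture implies them.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduce}, condition (1) is (C). If $h:=h(R)$ is finite, then $\Fil^n\cY(R)$ is $(2n-h-1)$-connective by Lemma~\ref{lem:conn} and \eqref{eq:Sen}. This gives (C) and (HT), as in \cite[\S3]{Mao25}. The remaining implications are Proposition~\ref{prop:qlci} in the first case, and Proposition~\ref{prop:rank} with Lemma~\ref{lem:Noeth} in the second.
\end{proof}

\section{Segal conjecture for $F$-smooth rings}

In this section, we show that $h(R)=d(R)$ for weakly $F$-smooth rings (Proposition~\ref{prop:hd}), and we deduce Theorem~\ref{thm:B}. In characteristic $p$, the equality follows from flatness of the cotangent complex. In mixed characteristic, we use the coaction instead.

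Put $Q^n:=\gr^n(\bT(R)/\mu_1)[-2n]$. Following \cite[\S4]{BM} in the formulation of \cite[\S6]{Mao25}, the ring $R$ is \emph{weakly $F$-smooth} if it is $p$-quasi-lci and
\begin{equation}\label{eq:wF}
\text{every }\bR\text{-module }Q^n\text{ has Tor-amplitude}\le-(n-p+1).
\end{equation}
A $p$-quasisyntomic ring is \emph{$F$-smooth} if in addition every $\Prism_R\{n\}$ is Nygaard-complete. We denote by $\Delta_{a,b}\colon G^{a+b}\to G^a\otimes_{\bR}G^b$ the comultiplication of the exterior algebra.

\begin{lemma}\label{lem:Theta}
For every animated ring $R$, there are fiber sequences of $\bR$-modules
\[Q^n\longrightarrow G^n\xrightarrow{\ \Theta\ }G^{n-p},\]
and a map $\theta\colon G^p\to\bR$ such that $\Theta\simeq(\theta\otimes1)\circ\Delta_{p,n-p}$.
\end{lemma}

\begin{proof}
The graded $\gr\bT(\Z)$-module $E:=\gr\bT(\Z)/\mu_1$ consists of $\Fp$ in weight $0$ and $\Fp[2p-1]$ in weight $p$. So it is the fiber of a module map $\partial\colon\Fp\to\Fp(p)[2p]$. Tensoring with $\gr\bT(R)$ gives the fiber sequences, by Remark~\ref{rem:facts}(3).

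The base change of $\gr\psi$ along $\gr\bT(\Z)\to\Fp$ is a natural algebra map $\gr\cH(\bR)\to\gr\cH(\bR)\otimes_{\bR}\gr\cH(\bR)$ which is counital on both sides. On polynomial rings it therefore makes $1$-forms primitive and equals $\Delta$. By left Kan extension, it equals $\Delta$ in general. Tensoring $\gr\psi$ with $\partial$ now gives $\Delta\Theta\simeq(\Theta\otimes1)\Delta$. We project the first factor to weight $0$, and take $\theta$ to be $\Theta\colon G^p\to G^0$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $R$ be $p$-quasi-lci, and put $G_0^n:=G^n\otimes_{\bR}R_0$. If $H^s(G_0^m)=0$ for some $m$ with $n-p\le m\le n$, then $\Theta\colon H^s(G_0^n)\to H^s(G_0^{n-p})$ is zero.
\end{lemma}

\begin{proof}
We may assume $n\geq p$. Apply Construction~\ref{cons:pres} to $\bR$ and base change to $R_0$, keeping the names $N$, $N_\alpha$ and $V$. The map from the cotangent complex to $N[1]$ induces maps $q\colon G_0^i\to\Gamma^iN$, compatible with comultiplication.

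Let $x\in H^s(G_0^n)$ and $a:=n-m$. Consider
\[y:=(q\otimes1)\Delta_{p,n-p}(x)\in\Gamma^pN\otimes H^s(G_0^{n-p}).\]
By coassociativity, the image of $y$ in $\Gamma^aN\otimes\Gamma^{p-a}N\otimes H^s(G_0^{n-p})$ is also the image of $(q\otimes1)\Delta_{a,m}(x)\in\Gamma^aN\otimes H^s(G_0^m)=0$. The map $\Gamma^pN\to\Gamma^aN\otimes\Gamma^{p-a}N$ is a filtered colimit of split injections. Hence $y=0$, and $\Delta_{p,n-p}(x)$ lifts to $H^s(W\otimes G_0^{n-p})$, where $W:=\fib(G_0^p\to\Gamma^pN)$.

Now $W$ is a filtered colimit of complexes $W_\alpha$, each a finite extension of the shifted free modules $(\bigwedge^iV\otimes\Gamma^{p-i}N_\alpha)[-i]$ for $1\le i\le p$. Every map $W_\alpha\to R_0$ is therefore null-homotopic. Our lift comes from some $W_\alpha\otimes G_0^{n-p}$, so $\theta\otimes1$ kills it. We conclude by Lemma~\ref{lem:Theta}.
\end{proof}

\begin{proposition}\label{prop:hd}
If $R$ is weakly $F$-smooth, then $h(R)=d(R)$.
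\end{proposition}

\begin{proof}
Let $s>d(R)$. It is enough to show that $H^s(G_0^n)=0$ for all $n$. This holds for $n<s$ by connectivity, and for $n=s$ because $\Omega^s_{R_0}=0$.

By \eqref{eq:wF} and Lemma~\ref{lem:Theta}, the map $\Theta\colon H^s(G_0^n)\to H^s(G_0^{n-p})$ is injective for $n\ge s+p$ and bijective for $n>s+p$. In particular, $H^s(G_0^{s+p})=0$. For $s+p<n<s+2p$, Lemma~\ref{lem:factor} with $m=s+p$ shows that this bijection is zero. So its source and target both vanish. This proves the claim for all $n<s+2p$, and injectivity of $\Theta$ gives it for larger $n$.
\end{proof}

\begin{theorem}\label{thm:Segal}
Let $R$ be an $F$-smooth $p$-quasisyntomic ring. Then \textup{(S)}, \textup{(C)} and $d(R)<\infty$ are equivalent. When they hold, the integer $e$ of Theorem~\ref{thm:B} is $d(R)$ or $d(R)+1$, the spectrum $\fib(\varphi)$ is $(e-3)$-truncated, and $\pi_{e-3}\fib(\varphi)\neq0$.
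\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:hd}, (S) implies (C), and (C) is equivalent to $d(R)<\infty$. So we assume that $d:=d(R)$ is finite, and we compute $\fib(\varphi)$.

Every $G^n$ is $(-d)$-connective, and $H^d(G^n)=0$ for $n<d$. By Lemma~\ref{lem:Theta}, every $Q^n$ is $(-d-1)$-connective, and it is $(-d)$-connective for $n<d+p$. Together with \eqref{eq:wF}, this forces $Q^n=0$ for $n>d+p$.

If $Q^{d+p}\neq0$, put $e':=d+1$. Otherwise put $e':=d$. In the second case, $\Theta\colon H^d(G^{d+p})\to\Omega^d_{R_0}\ne0$ is bijective. The groups $H^d(G^n)$ are unchanged by base change to $R_0$, so Lemma~\ref{lem:factor} gives $H^d(G^{d+p-1})\neq0$. As $H^d(G^{d-1})=0$, we get $Q^{d+p-1}\neq0$. Thus in both cases:
\begin{itemize}
\item every $Q^n$ is $(-e')$-connective, and $Q^n=0$ for $n\ge e'+p$;
\item $Q^{e'+p-1}[e']$ is non-zero, and it is flat by \eqref{eq:wF}.
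\end{itemize}

By Remark~\ref{rem:facts}(4), $\bPrism_R\{n\}/p$ has a finite increasing filtration with graded pieces $Q^m$ for $m\equiv n \pmod p$. So it is $(-e')$-connective. For $n=e'-1$, its last graded piece is $Q^{e'+p-1}$, so its $H^{e'}$ is non-zero. Hence $e=e'$.

The motivic filtration on $\fib(\varphi)$ is complete and exhaustive, since it is obtained by descent from double-speed Whitehead filtrations. By Nygaard-completeness, its graded pieces are $F^i[2i]$, where $F^i:=\fib(\gr^i_N\Prism_R\{i\}\to\bPrism_R\{i\})$. Modulo $p$, these maps form the localization at $\mu_1$. Therefore $(F^i/p)[1]$ is a finite extension of $Q^{i+p},Q^{i+2p},\dots$.

It follows that $F^i=0$ for $i\ge e$, that $F^{e-1}[e+1]$ is non-zero and $p$-completely flat, and that every $F^i$ has $p$-complete Tor-amplitude $\le-(i+2)$. Since $R$ has bounded $p^\infty$-torsion, a $p$-complete module is concentrated in the range of its $p$-complete Tor-amplitude \cite[Lem~4.7]{BMS}. Thus $\Fil^{e-1}\fib(\varphi)=F^{e-1}[2e-2]$ is non-zero and concentrated in degree $e-3$. For $i\le e-2$, the piece $F^i[2i]$ is $(e-4)$-truncated. This proves the theorem.
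\end{proof}

\begin{example}
Both values of $e$ occur. The rings $\Fp[x_1,\dots,x_d]$ and $\Z[x_1,\dots,x_d]$ have $e=d$ and $e=d+1$ respectively.
\end{example}

\begin{example}
Regular Noetherian rings are $F$-smooth \cite[\S4]{BM}. By Lemma~\ref{lem:Noeth}, such a ring $R$ satisfies Segal conjecture if and only if $\dim R_{\mathfrak p}+\log_p[\kappa(\mathfrak p):\kappa(\mathfrak p)^p]$ is bounded on the primes containing $p$. Neither excellence nor $F$-finiteness is assumed.
\end{example}

\appendix
\section{Limits of the criteria}

This appendix contains three examples. The first shows that weak finite generation is not necessary, even for $F$-smooth rings. The second shows that $h$ cannot be replaced by $d$ for quasisyntomic rings. The third shows that Theorem~\ref{thm:A} fails without a hypothesis on $R$.

For $\Fp$-algebras $R_1,R_2,\dots$, we write $\prod'R_m:=\colim_m(R_1\times\dots\times R_m\times\Fp)$. Each $R_m$ is a direct factor of this ring.

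\begin{example}
Let $X_m$ be the complement of the incidence divisor in the product of $\mathbb P^m$ with its dual, over $\overline{\mathbb F}_p$. It is an affine scheme and an affine-space bundle over $\mathbb P^m$. Let $A_m$ be the perfection of its coordinate ring, and $\mathcal L_m$ the pullback of $\mathcal O(1)$. We have $c_1(\mathcal L_m)^m\neq0$ in \'etale cohomology with $\mathbb F_\ell$-coefficients, for $\ell\ne p$. So $\mathcal L_m$ is not generated by $m$ elements.

The ring $R:=\prod'\operatorname{Sym}_{A_m}(\mathcal L_m)$ is a filtered colimit of smooth algebras over perfect rings. It is thus Cartier smooth, hence $F$-smooth \cite[\S4]{BM}. Since $\Omega^2_R=0$, it satisfies (S) and (C). On the other hand, every $\mathcal L_m$ is a base change of $\Omega^1_R$. So $\Omega^1_R$ is not a quotient of a filtered colimit of free modules of bounded rank. That is, the cotangent complex is not weakly finitely generated.
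\end{example}

\begin{lemma}\label{lem:colors}
Let $W$ be an $m$-dimensional vector space over an infinite field, $m\geq1$. There are non-empty subsets $\Sigma_1,\dots,\Sigma_{2m}\subseteq W\setminus0$ such that:
\begin{enumerate}
\item for $f\in\Sigma_i$ and $g\in\Sigma_j$, the span $\langle f,g\rangle$ meets $\Sigma_i\cap\Sigma_j$;
\item every subspace $U$ meets at most $2\dim U$ of the sets $\Sigma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a basis $x_1,\dots,x_m$ and $\Sigma_{2i-1}=\Sigma_{2i}=\{x_i\}$. These sets satisfy (2). We enlarge them in countably many steps, each of which enforces one instance of (1).

Given $f\in\Sigma_i$ and $g\in\Sigma_j$, choose a non-zero $w\in\langle f,g\rangle$ such that any subspace which is spanned by earlier vectors and contains $w$ also contains $\langle f,g\rangle$. This excludes only finitely many proper subspaces of $\langle f,g\rangle$. Add $w$ to $\Sigma_i$ and to $\Sigma_j$.

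To check (2), let $U$ contain $w$, and let $U'$ be the span of the earlier vectors lying in $U$. If $w\in U'$, then $f,g\in U$, so $U$ meets no new set. Otherwise $U$ meets at most $2\dim U'+2\le2\dim U$ sets.
\end{proof}

\begin{example}[Not complete, with $\Omega^2=0$]\label{ex:incomplete}
Let $A$ be the perfection of $\overline{\mathbb F}_p[x_1,\dots,x_m]$, and $\mathfrak m$ the maximal ideal at the origin. Apply Lemma~\ref{lem:colors} to the space $W$ of linear forms. Let $S_i$ be the multiplicative set generated by $\Sigma_i$, and put $M_i:=S_i^{-1}A/A$ and $M:=\bigoplus_iM_i$.

First, $\pi_0(M_i\otimes_AM_j)=0$ for all $i,j$. Indeed, let $f\in S_i$ and $g\in S_j$. Apply (1) to each pair of linear factors of $f$ and $g$, and multiply the resulting vectors. The product lies in the radical of $(f,g)$, so some power $w\in S_i\cap S_j$ has the form $af+bg$. Then $1/(fg)=a/(gw)+b/(fw)$ lies in $S_j^{-1}A+S_i^{-1}A$, as required.

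Second, $(\bigwedge^{2m}M)[-2m]$ has the direct summand $C:=\bigotimes_i\fib(A\to S_i^{-1}A)$. By (2), every prime other than $\mathfrak m$ misses some $S_i$. So $C\simeq C\otimes_AR\Gamma_{\mathfrak m}(A)$. Since every $S_i$ meets $\mathfrak m$, the right hand side is $R\Gamma_{\mathfrak m}(A)$. Hence $H^m(C)\neq0$.

Now consider the ordinary ring
\[R_m:=\operatorname{Sym}_A\Bigl(\bigoplus_iS_i^{-1}A\,t_i\Bigr)\otimes_{A[t_1,\dots,t_{2m}]}A[t_1^{1/p^\infty},\dots,t_{2m}^{1/p^\infty}].\]
It has an augmentation to $A$, and $L_{R_m/\Fp}=M\otimes_AR_m$. Thus $R:=\prod'R_m$ is quasisyntomic with $\Omega^2_R=0$, while the complexes $(\bigwedge^nL_{R/\Fp})[-n]$ are not uniformly $t$-bounded below.

The complex $G^n\otimes_{\bR}R=(\bigwedge^nL_{R/\Z})[-n]$ has an increasing filtration with graded pieces $(\bigwedge^jL_{R/\Fp})[-j]$ for $0\le j\le n$. By induction on $n$, a uniform bound for the $G^n$ would give one for these pieces. So $h(R)=\infty$, and the motivic filtration on $\TPp(R)$ is not complete by Theorem~\ref{thm:main}.
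\end{example}

The last example starts from a variant of Koblitz's ring \cite[\S3]{BO}.

\begin{lemma}\label{lem:Koblitz}
There are a semiperfect $\Fp$-algebra $A'$ and a non-zero $a\in A'$ such that $a\mu=0$ in $\pi_{2,1}\cT(A')$.
\end{lemma}

\begin{proof}
Let $P:=\Z[x_i^{1/p^\infty},y_i^{1/p^\infty}\mid i=1,2,3]$. Put $z_i:=x_iy_i$ and $f:=z_1+z_2+z_3$. Let $J:=(p,x_i^p,y_i^p,f)$ and $A':=P/J$. Let $a$ be the image of $\tilde a:=(f^p-\sum z_i^p)/p$.

Give $x_i$ and $y_i$ opposite degrees in the $i$-th coordinate of $\Z[1/p]^3$. The degree zero part of $A'$ is $\Fp[z_i^{1/p^\infty}]/(z_i^p,f)$. It is faithfully flat over
\[\Fp[z_1,z_2,z_3]/(z_i^p,f)=\Fp[z_1,z_2]/(z_1^p,z_2^p).\]
In the latter ring, the coefficient of $z_1z_2^{p-1}$ in $a$ is $\pm1$. So $a\neq0$.

Since $A'$ is semiperfect, $\Fil^2\cT(A')$ is $4$-connective by Lemma~\ref{lem:conn}. Also $\gr^1\cT(A')=L_{A'/\Z}[1]$, and $L_{P/\Z}$ vanishes modulo $p$. Hence $\pi_{2,1}\cT(A')=J/J^2$, and $\mu$ is the class of $p$ up to a unit. Finally, $p\tilde a=f^p-\sum x_i^py_i^p\in J^2$.
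\end{proof}

\begin{example}[Complete, with $d=\infty$]\label{ex:complete}
Let $A$ be the tensor product over $\Fp$ of copies of $A'$ indexed by pairs $(i,j)$ of positive integers, and let $a_{ij}\in A$ be the corresponding copies of $a$. Then $A$ is semiperfect, and every product of distinct $a_{ij}$ is non-zero. Let $R$ be the sequential colimit of copies of $A[u]:=A[u_1,u_2,\dots]$, where the $i$-th transition map is $u_j\mapsto a_{ij}u_j$.

As $\Omega^1_A=0$, the transition maps multiply $du_1\cdots du_n$ by products of distinct $a_{ij}$. So this form survives in $\Omega^n_R$, and $d(R)=h(R)=\infty$.

On the other hand, $\cT(A[u])$ is a free $\cT(A)$-module on the monomials $u^\alpha du_{j_1}\cdots du_{j_n}$ with $j_1<\dots<j_n$, as one checks modulo $\mu$. Each transition map multiplies every monomial other than $1$ by a multiple of some $a_{ij}$. By Lemma~\ref{lem:Koblitz}, it kills these monomials after $\mu$ is inverted. Therefore $\cZ(A)\to\cZ(R)$ is an equivalence.

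For $\Fp$-algebras we have $\cY=\cZ\otimes_\Z\Fp$, so $\cY(R)\simeq\cY(A)$. The latter is complete by Lemma~\ref{lem:conn}, because $L_{A/\Fp}$ is $1$-connective. By Lemma~\ref{lem:reduce}, the motivic filtration on $\TPp(R)$ is complete.
\end{example}

\end{document}
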